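\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zn}{{\mathbb Z}/n}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}


\title[Cycles in $BG\times\Delta^\bullet$ via Acyclic Models]{Cycles in
$BG\times\Delta^\bullet$ and \'Etale Cohomology via Acyclic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

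\maketitle

\section{Introduction}

Two cohomology theories can often be compared by showing that their
cochain complexes resolve the same object. We apply this principle to
the groups $\cH^i(X,G;A)$ which Knudson and Walker \cite{KW}, following a
suggestion of Suslin, attach to a smooth scheme $X$ and an algebraic group
$G$. These are the cohomology groups of $\Hom(C_0(BG\times X/X),A)$, where
$C_0(Y\times X/X)$ is the group of finite correspondences from $X$ to $Y$.
Their main theorem assembles the values on the algebraic simplices
$\Delta^t$.

\medskip

\noindent {\bf Theorem \ref{main}.} {\em Let $G$ be an algebraic group
over an algebraically closed field $k$, and let $n$ be a positive integer
invertible in $k$. There is a first quadrant spectral sequence
$$
E_1^{s,t}=\cH^s(\Delta^t,G;\zn)\Longrightarrow H^{s+t}_{\et}(BG_k,\zn),
$$
natural in $G$, whose edge map
$H^s_{\et}(BG_k,\zn)\to E_1^{s,0}=H^s(G(k),\zn)$ is induced by
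$BG(k)\to BG_k$.}

\medskip

\noindent Friedlander's Isomorphism Conjecture \cite{FM} asserts that this
edge map is bijective.

The whole difficulty of the theorem lies in comparing algebraic singular
cochains with \'etale cochains. There are two standard ways to do so.

\begin{enumerate}
\item Knudson and Walker quote the comparison theorem of Suslin and
Voevodsky \cite{SV}. Its proof uses rigidity, the qfh and h topologies,
and resolution of singularities or de Jong's alterations.

\item For smooth schemes, the shortest earlier route we know is that of
Mazza, Voevodsky and Weibel \cite[Lectures 6, 7, 9, 10]{MVW}. One constructs
the abelian category of \'etale sheaves with transfers and identifies its
Ext groups with \'etale cohomology. One then computes the singular $H_0$
of a relative curve as a relative Picard group, and deduces rigidity by
induction on dimension. Finally one uses $\bA^1$-locality to replace a
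sheaf by its complex of singular chain sheaves.
\end{enumerate}

Our proof quotes neither the comparison theorem nor the rigidity theorem.
It is one application of the acyclic models argument of Eilenberg and
Mac~Lane \cite{EM}, with two kinds of models at once: the simplices
$\Delta^t$, and the henselizations $T$ of smooth schemes at closed points.
The singular cochain complex $S^\bullet$ is built from the first kind.
From the second we build a complex $J^\bullet$, which computes \'etale
cohomology by Hensel's lemma. Each augmented complex is exact on both
kinds of models, for the following reasons.
$$
\begin{array}{c|c|c}
 & \text{on }\Delta^t & \text{on }T\\ \hline
S^\bullet & \text{contractibility of }\Delta^t &
   \text{local contractibility mod }n\\
J^\bullet & \text{acyclicity of affine space} & \text{by construction}
\end{array}
$$
Hence the two are naturally chain homotopy equivalent. No presheaf with
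transfers is sheafified, and no Ext groups, $\bA^1$-localization or
relative Picard groups occur.

One piece of geometry remains, namely local contractibility (Proposition
\ref{contract}), and we prove it in full. It is a form of the rigidity
theorem of Suslin, Gabber and Gillet--Thomason. Its two main devices,
dividing a line bundle by $n$ and moving a divisor in a pencil, are taken
from \cite[\S\S2--4]{SV}. We apply them to a single family of curves, so
that no induction is needed. The splitting of cycles over a henselian base
in Lemma \ref{sky} is Voevodsky's observation (see \cite[Lecture 6]{MVW}).
It also underlies the transfers on the Godement resolution \cite{Ivorra},
of which $J^\bullet$ is a variant. Kelly \cite{Kelly} uses acyclic models on
the simplices to check a compatibility of the Suslin--Voevodsky
isomorphism, taking that isomorphism as known. The contribution here is
the use of both kinds of models to obtain the comparison itself. Unlike
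\cite{SV}, it covers only smooth schemes, which is all that $BG$ requires.

Besides the elementary formalism of finite correspondences
\cite[Lecture 1]{MVW} and of \'etale sheaves, the proof of Theorem
\ref{main} uses three textbook facts.

\begin{enumerate}
\item[(E1)] $H^i_{\et}(\bA^t_k,\zn)=0$ for $i>0$ \cite[VI.4.20]{Milne}.

\item[(E2)] A proper scheme over a strictly henselian local ring has the
same \'etale cohomology with torsion coefficients as its closed fibre
\cite[VI.2.7]{Milne}.

\item[(E3)] For a proper curve over $k$, possibly reducible or nonreduced,
$H^2_{\et}(-,\mu_n)$ is a sum of copies of $\zn$, one for each irreducible
component. The Kummer class of a line bundle is given by its degrees on
the reduced components \cite[IX.4.7]{SGA4}.
\end{enumerate}

Section \ref{res} constructs the two complexes. Section \ref{ss} deduces
the spectral sequence. As a supplement, it also derives the criterion for
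Friedlander's conjecture that is the main application in \cite{KW}. The
calculations over $\mathbb R$ in \cite[\S4]{KW} are independent of the
spectral sequence and are not treated.

\medskip

\noindent {\em Notation.} The field $k$ is algebraically closed, $n$ is
invertible in $k$, and $\Lambda=\zn$. For a $\Lambda$-module $N$ we put
$N^\vee=\Hom(N,\Lambda)$. Since $\Lambda$ is an injective cogenerator of
the category of $\Lambda$-modules, this functor is exact and the elements
of $N^\vee$ separate those of $N$.

\medskip

\noindent {\em Conventions.} Smooth schemes and $k$-schemes are separated
and of finite type over $k$, and are taken from a fixed small skeleton.
Algebraic groups are smooth, but need not be linear. (Passing from a
nonreduced group to $G_{\rm red}$ changes neither side of the theorem.)

\section{Construction of the resolutions $J^\bullet$ and
$S^\bullet$}\label{res}

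For smooth $X$ and $Y$, the group $C_0(Y\times X/X)$ is free on the closed
integral subschemes of $Y\times X$ that are finite and surjective over a
component of $X$. The modules
$$
c(X,Y)=C_0(Y\times X/X)\otimes\Lambda
$$
are the morphisms of a $\Lambda$-linear category, in which a map of
schemes is represented by its graph \cite[Lecture 1]{MVW}. A {\em presheaf
with transfers} is a contravariant linear functor from this category to
$\Lambda$-modules. Kernels, cokernels and products are formed objectwise.
We write $\Lambda$ also for $c(-,\Spec k)$, the presheaf of locally
constant functions.

\subsection{Acyclic models}
A {\em local model} is a scheme $T=\Spec\cO^h_{X,x}$, with $X$ smooth and
$x\in X(k)$. We put $F(T)=\varinjlim F(U)$, where $U$ runs over the
\'etale neighborhoods of $x$; this is the stalk of $F$ at $x$. By the usual
passage to the limit, $c(T,Y)=\varinjlim c(U,Y)$ is free on the closed
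integral subschemes of $Y\times T$ that are finite and surjective over $T$.
The same holds with $T\times\bA^1$ in place of $T$.

A {\em model} is either a local model or a simplex
$\Delta^t=\{z_0+\dots+z_t=1\}\subset\bA^{t+1}$. For a model $M$, define a
presheaf with transfers by
$$
I_M(Y)=c(M,Y)^\vee .
$$
For every presheaf with transfers $F$ we have
\begin{equation}\label{yoneda}
\Hom(F,I_M)=F(M)^\vee .
\end{equation}
Here a functional $\xi$ corresponds to the map sending $a\in F(Y)$ to
$(Z\mapsto\xi(Z^*a))$. When $M$ is any smooth scheme this is Yoneda's
lemma. For a local model it follows from $I_T=\varprojlim I_U$.

\begin{definition}
A {\em model resolution} is a complex
$0\to\Lambda\to A^0\to A^1\to\cdots$ of presheaves with transfers which is
exact on every model, and in which each $A^q$ is a product of presheaves
of the form $I_M$.
\end{definition}

\begin{lemma}\label{models}
Any two model resolutions are chain homotopy equivalent, by maps
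compatible with the augmentations.
\end{lemma}

\begin{proof}
Let $A^\bullet$ and $B^\bullet$ be model resolutions, with differentials
$\delta$ and with $\Lambda$ placed in degree $-1$. By (\ref{yoneda}), the
complex $\Hom(A^\bullet,I)$ is exact whenever $I$ is a product of $I_M$'s.
That is, a map $A^q\to I$ which kills $\delta A^{q-1}$ factors through
$\delta:A^q\to A^{q+1}$.

Start with $\phi^{-1}=\mathrm{id}$ and factor $\delta\phi^q$ as
$\phi^{q+1}\delta$. This gives a chain map $\phi:A^\bullet\to B^\bullet$, and
by symmetry there is one, $\psi$, in the other direction. Put
$\theta=\mathrm{id}-\psi\phi$, which vanishes on $\Lambda$. Start with
$h^{-1}=0$ and factor $\theta^q-\delta h^{q-1}$, which kills
$\delta A^{q-1}$ by induction, as $h^q\delta$. This gives a homotopy from
$\psi\phi$ to the identity. The same argument applies to $\phi\psi$.
\end{proof}

\subsection{The \'etale resolution}

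\begin{lemma}\label{sky}
Let $T$ be a local model and $Y$ a smooth scheme. The restriction of $I_T$
to the small \'etale site of $Y$ is an injective sheaf of $\Lambda$-modules.
\end{lemma}

\begin{proof}
A generator $W\subset Y\times T$ of $c(T,Y)$ is integral and finite over
$T$, so it is henselian local with residue field $k$. Let $y(W)\in Y(k)$ be
the image of its closed point.

Let $V\to Y$ be \'etale. By Hensel's lemma, each $v\in V(k)$ over $y(W)$
determines a unique section of $V\times_YW\to W$. Its image $W_v$ is open
and closed in $V\times_YW$, hence closed in $V\times T$, and so is a
generator of $c(T,V)$. Every generator $W'$ of $c(T,V)$ arises from exactly
one pair $(W,v)$. Indeed, let $W$ be its image in $Y\times T$, and let $v$
be the image of its closed point in $V$. Being connected, $W'$ lies in
$W_v$. As it surjects onto $W\cong W_v$, it equals $W_v$.

Since $W_v\to W$ is an isomorphism, pushforward along a map $f$ of \'etale
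$Y$-schemes sends $W_v$ to $W_{f(v)}$ with multiplicity one. Thus, naturally
in $V$,
$$
I_T(V)=\prod_W\Map(V_{y(W)},\Lambda)=\prod_W\bigl(y(W)_*\Lambda\bigr)(V).
$$
The skyscraper sheaves $y(W)_*\Lambda$ are injective, and so is their
product.
\end{proof}

For a presheaf with transfers $F$, formula (\ref{yoneda}) provides a map
$$
F\lra I(F)=\prod_T\ \prod_{\xi\in F(T)^\vee}I_T ,
$$
where $T$ runs over the local models. It is injective on each local model
$T$: for $a\in F(U)$, the $\xi$-component of the image takes the value
$\xi(a)$ on the canonical map $T\to U$. Put $J^{-2}=0$, $J^{-1}=\Lambda$, and
$$
J^{q+1}=I\bigl(\operatorname{coker}(J^{q-1}\to J^q)\bigr)\qquad(q\ge-1).
$$

\begin{prop}\label{J}
The complex $\Lambda\to J^\bullet$ restricts to an injective resolution of
$\Lambda$ on the small \'etale site of every smooth scheme. It is a model
resolution.
\end{prop}

\begin{proof}
By construction it is exact on local models. On a $k$-scheme, exactness of
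a complex of \'etale sheaves can be checked on the stalks at closed points,
so Lemma \ref{sky} gives the first assertion. In particular
$J^\bullet(\Delta^t)$ computes $H^\bullet_{\et}(\Delta^t,\Lambda)$, and
exactness on $\Delta^t$ follows from (E1).
\end{proof}

\subsection{The singular resolution}
Call a morphism $u:U\to X$ of smooth schemes {\em null-homotopic} if there
is an $H\in c(U\times\bA^1,X)$ whose restriction $H_1$ to $U\times\{1\}$ is
$u$, and whose restriction $H_0$ to $U\times\{0\}$ is a constant morphism.
Recall that these are equalities of cycles modulo $n$.

\begin{prop}\label{contract}
Every closed point $x$ of a smooth scheme $X$ has an \'etale neighborhood
$u:U\to X$ which is null-homotopic.
\end{prop}

\begin{proof}
We may assume that $X\subset\bA^N$ is closed and connected, of dimension
$m\ge1$. Put $T=\Spec\cO^h_{X,x}$. It suffices to construct $H$ for the
canonical map $u:T\to X$, since $H$ then descends to some $U$.

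\smallskip

{\em A curve joining $u$ to a constant.} Let $\Xbar$ be the closure of $X$
in $\bP^N$. A general $m$-tuple of linear forms has no common zero on
$\Xbar\setminus X$ and is independent on the tangent space at $x$. It
defines a finite map $\pi:\Xbar\to\bP^m$ which is \'etale at $x$, with
$\pi^{-1}(\bA^m)=X$. This map is flat over $\bA^m$, because $X$ is smooth.
After a translation of $\bA^m$, we may assume that $\pi$ is \'etale over $0$
and that $\pi(x)\ne0$. Some coordinate of $\pi(u)\in\bA^m(T)$ is then a unit,
so
$$
[z_0:z_1]\longmapsto[z_0:z_1\pi(u)]
$$
embeds $\bP^1\times T$ in $\bP^m\times T$. Let $\Cbar\subset\Xbar\times T$ be
the inverse image of this line. It is finite over $\bP^1\times T$. Its part
$C$ over $\bA^1\times T$ is closed in $X\times T$ and flat over
$\bA^1\times T$. Its part $C_\infty$ over $\infty\times T$ is finite over $T$.

The irreducible component of the closed fibre of $\Cbar$ that contains $x$
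maps onto $\bP^1$, so it contains a point $x'$ over $0$. Since $\pi$ is
\'etale at $x$ and $x'$, the curve $C$ is smooth over $T$ at both points.
Hence the graph $D_1$ of $u$ and the graph $D_0$ of the constant map $x'$
are effective Cartier divisors on $\Cbar$, disjoint from $C_\infty$. Let
$\sigma_i$ be the canonical section of $\cO(D_i)$.

\smallskip

{\em Division by $n$.} The line bundle $\cO(D_1-D_0)$ has degree zero on
every component of the closed fibre. Its class in
$H^2_{\et}(\Cbar,\mu_n)$ therefore vanishes by (E2) and (E3), and the
Kummer sequence gives an isomorphism $\cO(D_1-D_0)\cong L^{\otimes n}$ for
some line bundle $L$.

The scheme $C_\infty$ is a finite disjoint union of strictly henselian
local schemes. On it, line bundles are trivial and units have $n$-th roots.
So $\sigma_1=\sigma_0e^n$ on $C_\infty$ for some trivialization $e$ of
$L|_{C_\infty}$. For $j\gg0$, Serre vanishing allows us to extend $ez_1^j$
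to a section $a$ of $L(j)$ on $\Cbar$, where the twist is pulled back from
$\bP^1$. Put $b=z_1^j$. Then $\sigma_0a^n$ and $\sigma_1b^n$ are sections of
the same line bundle, and on $C_\infty$ they are equal and nowhere zero.

\smallskip

{\em The homotopy.} Let $T'$ be $T$ or $T\times\bA^1$. Suppose that a
section $f$ of a line bundle on $\Cbar\times_TT'$ has no zero on
$C_\infty\times_TT'$. Its zero scheme is both proper and affine over $T'$,
hence finite. The fibres of the flat map $C\to T$ are finite and flat over
an affine line, so none of their associated points is closed. Thus $f$ is a
nonzerodivisor on each fibre, and its zero scheme is a Cartier divisor flat
over $T'$. The cycle of this divisor is an element $[f]\in c(T',X)$. We have
$[fg]=[f]+[g]$, and forming $[f]$ commutes with restriction from
$T\times\bA^1$ to $T\times\{0\}$ and $T\times\{1\}$
\cite[Lemmas 1.7.2 and A.2.7]{Fulton}.

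Let $\lambda$ be the coordinate on $\bA^1$, and put
$$
H=\bigl[(1-\lambda)\,\sigma_0a^n+\lambda\,\sigma_1b^n\bigr]
\in c(T\times\bA^1,X).
$$
Then $H_0=D_0+n[a]=x'$ and $H_1=D_1+n[b]=u$.
\end{proof}

Put $S^t=I_{\Delta^t}$, with the alternating sum of the face maps as
differential. Thus
$$
S^t(Y)=\Hom(C_0(Y\times\Delta^t/\Delta^t),\zn),\qquad
S^0(Y)=\Map(Y(k),\Lambda).
$$
Under (\ref{yoneda}), the identity of $\Lambda(\Delta^0)$ gives the inclusion
$\Lambda\to S^0$ of the locally constant functions. The composite
$\Lambda\to S^1$ is zero, because the two vertices of $\Delta^1$ define the
same functional on $\Lambda(\Delta^1)$.

\begin{prop}\label{S}
The complex $\Lambda\to S^\bullet$ is a model resolution.
\end{prop}

\begin{proof}
Write $\widetilde S$ for the augmented complex. On $\Spec k$ it is the exact
complex
$0\to\Lambda\xrightarrow{1}\Lambda\xrightarrow{0}\Lambda\xrightarrow{1}\cdots$.
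For $H\in c(U\times\bA^1,X)$, the usual prism operator
$$
Z\longmapsto\sum_{i=0}^t(-1)^iH\circ(Z\times\mathrm{id}_{\bA^1})\circ\rho_i
$$
is a chain homotopy between the maps
$H_0,H_1:c(\Delta^\bullet,U)\to c(\Delta^\bullet,X)$. Here
$\rho_i:\Delta^{t+1}\to\Delta^t\times\bA^1$ is the affine map with vertices
$(v_0,0),\dots,(v_i,0),(v_i,1),\dots,(v_t,1)$, where $v_0,\dots,v_t$ are the
vertices of $\Delta^t$. Also, $H_0$ and $H_1$ induce the same map on the
presheaf $\Lambda$. A constant morphism factors through $\Spec k$, so a
null-homotopic morphism induces zero on the cohomology of $\widetilde S$.

The identity of $\Delta^t$ is null-homotopic by a linear contraction, so
$\widetilde S(\Delta^t)$ is exact. By Proposition \ref{contract}, a
cohomology class of $\widetilde S$ on an \'etale neighborhood of a closed
point vanishes on a smaller one. So $\widetilde S(T)$ is exact for every
local model $T$.
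\end{proof}

\section{The spectral sequence and Friedlander's conjecture}\label{ss}

Lemma \ref{models} and Propositions \ref{J} and \ref{S} give a chain
homotopy equivalence
$$
\phi:J^\bullet\lra S^\bullet
$$
of complexes of presheaves, compatible with the augmentations. Evaluate it
on $BG$. We get a map of first quadrant double complexes
$J^t(G^s)\to S^t(G^s)$ which is a quasi-isomorphism for each fixed $s$, and
hence on total complexes.

By Proposition \ref{J}, $J^\bullet$ resolves $\Lambda$ on the simplicial
scheme $BG_k$ by sheaves that are acyclic on each $G^s$. The first total
complex therefore computes $H^\bullet_{\et}(BG_k,\Lambda)$
\cite[5.2.3]{Deligne}. Filter the second by $t$. For fixed $t$, the
cohomology of $S^t(G^\bullet)$ is $\cH^\bullet(\Delta^t,G;\Lambda)$ by
definition. This is the required spectral sequence.

Its edge map is induced by $\phi$ followed by the projection onto the row
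$t=0$. By naturality of $\phi$, this is the composite
$$
J^\bullet(G^s)\lra\Map(G(k)^s,J^\bullet(\Spec k))\lra\Map(G(k)^s,\Lambda).
$$
The first arrow is restriction to $k$-points, which computes pullback along
$BG(k)\to BG_k$. The second comes from a left inverse of the
quasi-isomorphism $\Lambda\to J^\bullet(\Spec k)$. This establishes
\cite[Theorem 3.1]{KW}, together with the description of its edge map.

\begin{theorem}\label{main}
Let $G$ be an algebraic group over an algebraically closed field $k$, and
let $n$ be a positive integer invertible in $k$. There is a first quadrant
spectral sequence
$$
E_1^{s,t}=\cH^s(\Delta^t,G;\zn)\Longrightarrow H^{s+t}_{\et}(BG_k,\zn),
$$
natural in $G$, whose edge map
$H^s_{\et}(BG_k,\zn)\to E_1^{s,0}=H^s(G(k),\zn)$ is induced by
$BG(k)\to BG_k$. \qed
\end{theorem}

We close with the criterion \cite[Theorem 3.4]{KW}. Its hypothesis is local
for the qfh topology, in which open coverings and finite surjections are
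coverings. For this supplement only, we quote one more fact: the natural map
$H^\bullet_{\et}(Y,\Lambda)\to H^\bullet_{\rm qfh}(Y,\Lambda)$ is an
isomorphism for every $k$-scheme $Y$ (\cite[\S3.4]{V}, \cite[\S10]{SV}).
This is a comparison of two sheaf cohomologies and involves no cycles.

\begin{theorem}\label{criterion}
Let $G$, $k$ and $n$ be as above. Suppose that
$H_i(G(k),\Lambda)\to H_i(G(\Rbar),\Lambda)$ is bijective for $i\le r$
whenever $\Rbar$ is the absolute integral closure of the ring of a local
model. Then the edge map is bijective in degrees at most $r$, and the
sequence
$$
0\lra H^{r+1}_{\et}(BG_k,\Lambda)\lra H^{r+1}(G(k),\Lambda)
\stackrel{d}{\lra}\cH^{r+1}(\Delta^1,G;\Lambda)
$$
is exact, where $d$ is the difference of the maps given by the two vertices
of $\Delta^1$.
\end{theorem}

\begin{proof}
Consider the presheaves $P_i(X)=H_i(G(X),\Lambda)$ on all $k$-schemes. We
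first show that for $i\le r$ the qfh sheaf $\widetilde P_i$ is constant, with
value $P_i(k)$. The map $P_i(k)\to P_i(X)$ is split injective for nonempty
$X$, so we need only show that each $z\in P_i(X)$ is locally constant. We may
take $X=\Spec A$ integral. By Noether normalization, the absolute integral
closure $\overline A$ is also that of a polynomial ring. Its localizations
at maximal ideals are therefore rings $\Rbar$ as in the statement. Since
$H_i(G(-),\Lambda)$ commutes with filtered colimits of rings, $z$ becomes
constant on each member of a finite open covering of $\Spec\overline A$.
The same then holds for some finite extension of $A$, as required.

The hyper-Ext spectral sequence of the complex $\Lambda[\Hom(-,BG)]$, in qfh
sheaves of $\Lambda$-modules, is
$$
\Ext^j(\widetilde P_i,\Lambda)\Longrightarrow H^{i+j}_{\et}(BG_k,\Lambda).
$$
For $i\le r$ and $j>0$ these terms vanish, because taking sections over
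$\Spec k$ is exact and $\Lambda$ is self-injective. Hence
$H^i_{\et}(BG_k,\Lambda)=\Hom(P_i,\Lambda)$ for $i\le r+1$, and pullback to
$BG(k)$ is the evaluation map
$$
\Hom(P_i,\Lambda)\lra P_i(k)^\vee=H^i(G(k),\Lambda).
$$
This map is bijective for $i\le r$. It is always injective, since a locally
constant function is determined by its values at $k$-points. Its image lies
in $\ker d$ by Theorem \ref{main}.

Conversely, let $\xi\in P_{r+1}(k)^\vee$ satisfy $d\xi=0$. To extend $\xi$ to
a map $P_{r+1}\to\Lambda$, we must show that $x\mapsto\xi(x^*z)$ is locally
constant on $X(k)$ for every $z\in P_{r+1}(X)$. Any two $k$-points of a
connected $X$ are linked by a chain of images of smooth connected curves, so
we may take $X$ smooth. Given $x\in X(k)$, choose $u:U\to X$ and $H$ as in
Proposition \ref{contract}, with $H_0=x'$. For $w\in U(k)$, pulling $z$ back
along $H|_{w\times\bA^1}$ gives a homology class of $c(\Delta^1,BG)$ whose
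values at the two vertices are $x'^*z$ and $u(w)^*z$. Since $d\xi=0$, the
functional $\xi$ agrees on them. Our function is thus constant on the open
neighborhood $u(U)$ of $x$.
\end{proof}

\end{document}
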